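# Extremal aging in the SK and p-spin models: a short proof via Ornstein–Uhlenbeck passage times

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ben Arous and Gün proved that, on sub-exponential time scales, the clock of the random hopping dynamics of the SK and $p$-spin models converges to an extremal process, and that the dynamics shows extremal aging. We give a short, self-contained proof of both statements, almost surely in the underlying random walk. We compare smoothed first passage times of the energy along the walk, in total variation, with those of an Ornstein–Uhlenbeck process. One martingale for that process gives the limit law, its constant and the aging function. The only estimate needed for the walk is Azuma's inequality. The proof also removes the extra restriction for $p=3$ and allows more general time scales.

## 1. Introduction

### 1.1 The theorem

Fix an integer $p\ge2$ and $\beta>0$. The overlap of $\sigma,\sigma'\in\{-1,1\}^N$ is $R(\sigma,\sigma')=1-2\operatorname{dist}(\sigma,\sigma')/N$. Take three independent objects:

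- the centered Gaussian field $H_N$ with covariance $R(\sigma,\sigma')^p$;
- a simple random walk $Y=Y_N$ on $\{-1,1\}^N$;
- i.i.d. mean-one exponential variables $e_0,e_1,\dots$

Let $\mathcal Y$ be the $\sigma$-algebra generated by the walks, which may be coupled in any way for different $N$. The *clock process* and the *maximal process* are
$$S_N(k)=\sum_{0\le i<k}e_i\,e^{\beta\sqrt N H_N(Y(i))},\qquad m_N(k)=\max_{0\le i<k}e^{\beta\sqrt N H_N(Y(i))},$$
with $S_N(0)=m_N(0)=0$. The random hopping dynamics is defined by $\sigma_N(t)=Y(k)$ for $S_N(k)\le t<S_N(k+1)$.

Let $\alpha=\alpha_N$ satisfy
$$\alpha\sqrt N\to\infty,\qquad \alpha\le(\log N)^{-8}\ \text{ for large }N. \tag{1}$$
This includes $\alpha=N^{-c}$ for every $c\in(0,1/2)$. Put
$$t(N)=e^{\alpha N},\qquad r=\frac{\sqrt{2\pi N}}{\alpha\beta}\,e^{\alpha^2N/(2\beta^2)},\qquad K=\frac{2p}{\beta^2}.$$
Let $\mathcal E$ be the extremal process generated by $\exp(-x^{-1/\beta^2})$. It is the nondecreasing càdlàg process with $\mathcal E(0)=0$ and
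$$\mathbb P\big(\mathcal E(t_l)\le x_l\text{ for all }l\le d\big)=\prod_{l=1}^d\exp\big(-(t_l-t_{l-1})\,x_l^{-1/\beta^2}\big)$$
for $0=t_0<t_1<\dots<t_d$ and $0<x_1\le\dots\le x_d$.

**Theorem.** *Assume (1). Almost surely, the following hold under $\mathbb P(\,\cdot\mid\mathcal Y)$.*

*(i) For every $t_*>0$, both processes*
$$\Big(\frac{m_N(\lfloor r\,\cdot\rfloor)}{t(N)}\Big)^{\alpha}\qquad\text{and}\qquad\Big(\frac{S_N(\lfloor r\,\cdot\rfloor)}{t(N)}\Big)^{\alpha}$$
*converge weakly to $\mathcal E(K\,\cdot)$ in $D[0,t_*]$ with the $M_1$ topology.*

*(ii) For all $\theta>0$ and $\epsilon\in(0,1)$,*
$$\mathbb P\Big(\operatorname{dist}\big(\sigma_N(t(N)),\,\sigma_N((1+\theta)^{1/\alpha}t(N))\big)\le \tfrac{\epsilon N}2\ \Big|\ \mathcal Y\Big)\longrightarrow(1+\theta)^{-1/\beta^2}.$$

By bounded convergence, both statements also hold without the conditioning.

### 1.2 Previous results

Ben Arous and Gün [1, Theorems 1–3 of the arXiv version] proved the theorem for $\alpha=N^{-c}$, with $c<1/2$ if $p\ne3$ and $c<1/4$ if $p=3$. They follow the strategy of Ben Arous, Bovier and Černý [2]. Their proof has five main parts:

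1. sharp tail asymptotics for a block-independent Gaussian process, obtained through Sparre Andersen's theorem;
2. an estimate of cluster sizes, combined with a random resampling of the indices;
3. two normal comparisons, one for each direction;
4. almost sure counts of pairs of points of the walk at each distance, using mixing, variance and hitting estimates;
5. for aging, a further $J_1$ limit theorem for a coarse-grained clock.

Bovier, Gayrard and Švejda [3] proved clock convergence and aging conditionally on the *environment*, for all $p\ge2$ and $c<1/2$. Their results hold in probability, and almost surely for large $p$. They imply the unconditioned form of (ii) for all these $p$ and $c$. Their proof quotes the tail asymptotics in part 1 from [1], again uses the block process and a random subset of indices, and adds a Durrett–Resnick convergence criterion and concentration estimates. Gün's general criterion for extremal aging [4] assumes independent energies, so it does not cover these models. I know of no other proof.

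### 1.3 What is new

The main contribution is the proof. It has no blocks, resampling, fluctuation theory, mixing estimates or tightness estimates, and it uses no result of [1–4]. It rests on three observations.

- **The reference process can be taken to be Markov.** After $k$ steps the overlap is close to $(1-2/N)^k$, so the energy along the walk resembles an Ornstein–Uhlenbeck process. The passage times of that process have explicit Laplace transforms (Section 3).
- **Smoothed passage times can be compared in total variation.** One comparison therefore transfers both the extremal limit and the aging probability (Section 4).
- **Small covariance errors cost nothing.** The comparison tolerates a small error in every covariance at once, however many variables there are. Pairs with a larger error make a superpolynomially small contribution. Powers of $N$ never need to be tracked, and a first moment gives the almost sure statement (Section 5).

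As by-products, the theorem conditional on the walk now holds for $p=3$ with $c\in[1/4,1/2)$, and for all scales satisfying (1). The results of [3] conditional on the environment are different statements and are not reproved here.

Several ingredients have classical origins. The Ornstein–Uhlenbeck Laplace transform appears in Darling and Siegert [5], and was used at high levels by Darling and Erdős [6]. Domination of a very heavy-tailed sum by its largest term goes back to Darling [7]. Gaussian interpolation was applied to Laplace transforms of the clock in [2]. Lemma 4 combines a dimension-free Hessian bound, in the spirit of Chatterjee [8] and of Chernozhukov, Chetverikov and Kato [9], with the weights of Berman's inequality [10].

### 1.4 Standard tools

Besides basic facts such as optional stopping and the strong Markov property, we use the following.

**Gaussian interpolation** [11, §1.3]. Let $X,\xi$ be independent centered Gaussian vectors with unit variances. Let $f$ be smooth and bounded, with bounded first and second derivatives. Then
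$$\mathbb Ef(X)-\mathbb Ef(\xi)=\int_0^1\sum_{i<j}\big(\mathbb EX_iX_j-\mathbb E\xi_i\xi_j\big)\,\mathbb E\,\partial_i\partial_jf\big(\sqrt t\,X+\sqrt{1-t}\,\xi\big)\,dt. \tag{2}$$

**Azuma's inequality** [12]. If $\omega_l$ are martingale differences with $|\omega_l|\le c_l$, then $\mathbb P(|\sum_l\omega_l|\ge x)\le2\exp(-x^2/(2\sum_l c_l^2))$.

**Monotone paths.** If nondecreasing càdlàg functions converge to a càdlàg limit on a dense subset of $[0,t_*]$ containing both endpoints, then they converge in $M_1$ [13, Corollary 12.5.1]. Consequently, for nondecreasing càdlàg processes, convergence of all finite-dimensional distributions to those of a càdlàg process implies weak convergence in $M_1$. To see this, apply Skorokhod's representation to the values on a countable dense set containing the endpoints.

## 2. Passage times

Set
$$u=\frac{\alpha\sqrt N}{\beta},\qquad b=\frac{\beta^2}{\alpha},\qquad L=(\log N)^2,\qquad n=\lfloor Ne^{u^2/2}\rfloor,\qquad q=1-\frac2N .$$
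Throughout, $N$ is large. By (1),
$$u\to\infty,\qquad \frac N{u^2}\ge\beta^2L^8,\qquad b\ge L,\qquad r=\frac{\sqrt{2\pi}\,Ne^{u^2/2}}{\beta^2u}=o(n),\qquad \log n=o(N). \tag{3}$$
Constants $C,c_0>0$ do not depend on $N$ and may change from line to line. "Whp" means with probability tending to one.

### 2.1 The limit

Take a Poisson process on $(0,\infty)\times\mathbb R$ with intensity $K\,dt\,e^{-y}dy$. Call the coordinates of a point its time and its height. Let $M(t)$ be the greatest height up to time $t$, and let $T(y)$ be the time of the first point higher than $y$. Then $\{M(t)\le y\}=\{T(y)>t\}$, and $e^{\beta^2M(\cdot)}$ has the law of $\mathcal E(K\,\cdot)$.

The first point higher than $y$ overshoots $y$ by a mean-one exponential variable, independent of $T(y)$ and of the earlier points. The later points form a fresh Poisson process. Hence $T$ has independent increments. For $y<y'$, the increment $T(y')-T(y)$ is zero with probability $e^{y-y'}$, and is otherwise exponential with rate $Ke^{-y'}$. Thus, for $\lambda>0$,
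$$\mathbb Ee^{-\lambda T(y)}=\frac{K}{K+\lambda e^{y}},\qquad \mathbb Ee^{-\lambda(T(y')-T(y))}=\frac{K+\lambda e^{y}}{K+\lambda e^{y'}}. \tag{4}$$

### 2.2 Good families

A *family* $\tau$ consists, for each $N$, of random variables $\tau(y)\in\{0,\dots,n\}$ indexed by $y\in\mathbb R$. Call it *good* if the following two properties hold.

**(G1)** For all $y_1<\dots<y_d$, the vector $(\tau(y_l)/r)_{l\le d}$ converges in law to $(T(y_l))_{l\le d}$.

**(G2)** For all $y<y'$ and $\delta>0$, we have $\mathbb P\big(\tau(y')-\tau(y)\le\delta N\big)\to e^{y-y'}$.

Property (G1) will give part (i) of the theorem, and (G2) will give part (ii). Say that two families $\tau,\tau'$ *interlace* if, for each fixed pair $y<y'$, whp
$$\tau(y)\le\tau'(y')\qquad\text{and}\qquad\tau'(y)\le\tau(y').$$

**Lemma 1.** *If $\tau$ is good and interlaces with $\tau'$, then $\tau'$ is good.*

*Proof.* For fixed $y$ and $\varepsilon>0$, whp $\tau(y-\varepsilon)\le\tau'(y)\le\tau(y+\varepsilon)$. Since $\mathbb P(T(y-\varepsilon)=T(y+\varepsilon))=e^{-2\varepsilon}$, letting $\varepsilon\downarrow0$ gives (G1). Also, for $2\varepsilon<y'-y$, whp
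$$\tau(y'-\varepsilon)-\tau(y+\varepsilon)\le\tau'(y')-\tau'(y)\le\tau(y'+\varepsilon)-\tau(y-\varepsilon).$$
So all limit points of the probability in (G2) for $\tau'$ lie between $e^{y-y'-2\varepsilon}$ and $e^{y-y'+2\varepsilon}$. Let $\varepsilon\downarrow0$. ∎

### 2.3 Sums and maxima

Let $X=(X_i)_{0\le i<n}$ be any centered Gaussian vector with unit variances. Define its *heights* by $h_i=u(X_i-u)$. Let $\Theta_y$, $y\in\mathbb R$, be mean-one exponential variables, independent of each other and of everything else. Only finitely many of them are used at a time. Define three families:
$$\begin{aligned}
\tau_X(y)&=\min\{k:\ h_k>y\},\\
\kappa_X(y)&=\min\Big\{k:\ \sum_{i\le k}e_i\,e^{b(h_i-y)}>1\Big\},\\
\tilde\tau_X(y)&=\min\Big\{k:\ \sum_{i\le k}e^{L(h_i-y)}>\Theta_y\Big\}.
\end{aligned}$$
Here $0\le k<n$ and $\min\emptyset=n$. The first family will describe the maximal process and the second the clock. The third is a smoothed version, suited to Gaussian interpolation.

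**Lemma 2.** *Both $\kappa_X$ and $\tilde\tau_X$ interlace with $\tau_X$. Hence, if one of the three families is good, all three are.*

*Proof.* Both families have the form $\tau'(y)=\min\{k:\sum_{i\le k}w_ie^{\lambda(h_i-y)}>W_y\}$ with $\lambda\ge L$. The pair $(w_i,W_y)$ is positive and independent of $X$. Its law does not depend on $i$, $y$ or $N$, and $\mathbb Ew_i=1$. Let $y'=y+\varepsilon$ with $\varepsilon>0$.

If $\tau_X(y')=k<n$, the $k$-th term of the sum at level $y$ is at least $w_ke^{L\varepsilon}$. Conditioning on $X$ gives
$$\mathbb P\big(\tau'(y)>\tau_X(y')\big)\le\mathbb P(w_0e^{L\varepsilon}\le W_y)\to0 .$$

For $i<\tau_X(y)$ we have $h_i\le y$, so
$$\sum_{i<\tau_X(y)}w_ie^{\lambda(h_i-y')}\le e^{-L\varepsilon}\sum_{i<n}w_ie^{h_i-y}.$$
Since $\mathbb Ee^{h_i}=e^{-u^2/2}$, the right side has mean at most $Ne^{-y-L\varepsilon}\to0$. So whp the left side is at most $W_{y'}$, which means $\tau_X(y)\le\tau'(y')$. The last assertion follows from Lemma 1. ∎

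## 3. The Ornstein–Uhlenbeck process

Let $U$ be the stationary Ornstein–Uhlenbeck process, with $\mathbb EU_sU_t=e^{-|t-s|}$. Put
$$\gamma=-p\log q\sim\frac{2p}N,\qquad \xi_i=U_{\gamma i}.$$
Then $\mathbb E\xi_i\xi_j=q^{p|i-j|}$.

**Lemma 3.** *The family $\tau_\xi$ is good.*

*Proof.* Let $a_y=u+y/u$, the value that corresponds to height $y$. Let $\zeta(y)=\inf\{t\ge0:U_t\ge a_y\}$, which is finite by recurrence.

*Step 1: an exact formula.* For $\mu>0$ define the positive increasing function
$$F_\mu(x)=\int_0^\infty\mu s^{\mu-1}e^{sx-s^2/2}\,ds .$$
Given $U_0=x$, the variable $U_t$ is normal with mean $xe^{-t}$ and variance $1-e^{-2t}$. Therefore
$$\mathbb E_x\,e^{sU_t-s^2/2}=e^{(se^{-t})x-(se^{-t})^2/2},$$
and a change of variables gives $\mathbb E_xF_\mu(U_t)=e^{\mu t}F_\mu(x)$. So $e^{-\mu t}F_\mu(U_t)$ is a martingale. For $x\le a_y$ it is bounded up to time $\zeta(y)$, and optional stopping yields
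$$\mathbb E_x\,e^{-\mu\zeta(y)}=\frac{F_\mu(x)}{F_\mu(a_y)}. \tag{5}$$

*Step 2: asymptotics of $F_\mu$.* For fixed $x$, we have $F_\mu(x)\to1$ as $\mu\downarrow0$. Indeed, the probability measure $\mu s^{\mu-1}ds$ on $[0,1]$ concentrates at $0$, and the integral over $s>1$ is $O(\mu)$.

Next, as $a\to\infty$, uniformly in $0<\mu\le2$,
$$F_\mu(a)=(1+o(1))\Big(a^{-2\mu}+\sqrt{2\pi}\,\mu\,a^{\mu-1}e^{a^2/2}\Big). \tag{6}$$
The range $s\le a^{-2}$ gives the first term, since the exponential is $1+o(1)$ there. The remaining range gives
$$\mu a^{\mu-1}e^{a^2/2}\int_{a^{-2}}^\infty(s/a)^{\mu-1}e^{-(s-a)^2/2}\,ds .$$
The factor $(s/a)^{\mu-1}$ lies between $s/a$ and $a/s$. So the part $s\le a/2$ of this integral is at most $a^4e^{-a^2/8}$. The part $s>a/2$ tends to $\sqrt{2\pi}$, uniformly in $\mu$, by dominated convergence in the variable $s-a$. This proves (6).

*Step 3: two choices of $\mu$.* Fix $y_1<\dots<y_d$. Whp $U_0<a_{y_1}$. Given such a value of $U_0$, the strong Markov property shows that $\zeta(y_1)$ and the increments $\zeta(y_l)-\zeta(y_{l-1})$ are independent. Their Laplace transforms are given by (5), with $x=U_0$ and $x=a_{y_{l-1}}$ respectively. Note that $e^{a_y^2/2}\sim e^ye^{u^2/2}$.

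First take $\mu=\lambda/(\gamma r)$ with $\lambda>0$ fixed. By (3), $\gamma r\sim K\sqrt{2\pi}\,e^{u^2/2}/u$. In particular $\mu\to0$ and $a_y^{\mu}\to1$, so Step 2 gives
$$F_\mu(U_0)\to1,\qquad F_\mu(a_y)\to1+\lambda e^y/K .$$
By bounded convergence, the Laplace transforms converge to those in (4). Thus
$$\Big(\frac{\zeta(y_l)}{\gamma r}\Big)_{l\le d}\ \text{ converges in law to }\ (T(y_l))_{l\le d}. \tag{7}$$

Now take $\mu=1$ and $\mu=2$. For $y<y'$ let $V=e^{-(\zeta(y')-\zeta(y))}\in[0,1]$. By (5) and (6), both $\mathbb EV$ and $\mathbb EV^2$ tend to $e^{y-y'}$. Hence $\mathbb E[V(1-V)]\to0$, and $V$ converges in law to a Bernoulli variable with mean $e^{y-y'}$. That is,
$$\mathbb P\big(\zeta(y')-\zeta(y)\le\delta\big)\to e^{y-y'}\qquad\text{for every }\delta>0. \tag{8}$$
Since $\gamma N\to2p$, $r\to\infty$ and $r=o(n)$, relations (7) and (8) show that the family $\tau^\circ(y)=\min(\lceil\zeta(y)/\gamma\rceil,n)$ is good.

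*Step 4: discretization.* Let $y<y'$. Always $\tau^\circ(y)\le\tau_\xi(y')$. For the other inequality, let $k=\lceil\zeta(y')/\gamma\rceil$. Given the path up to time $\zeta(y')$, the variable $\xi_k$ is normal with mean at least $(1-\gamma)a_{y'}$ and variance at most $2\gamma$. Since $\gamma u^2\to0$, this mean exceeds $a_y$ by at least $(y'-y)/(2u)$. Chebyshev's inequality gives
$$\mathbb P(\xi_k\le a_y)\le\frac{8\gamma u^2}{(y'-y)^2}\to0 .$$
So whp $\tau_\xi(y)\le\tau^\circ(y')$. The two families interlace, and Lemma 1 applies. ∎

## 4. Comparison in total variation

**Lemma 4.** *Let $X$ and $\xi$ be any centered Gaussian vectors of length $n$ with unit variances. Put $\Delta_{ij}=|\mathbb EX_iX_j-\mathbb E\xi_i\xi_j|$, and let $\rho_{ij}\in[0,1]$ be an upper bound for both $\mathbb EX_iX_j$ and $\mathbb E\xi_i\xi_j$. For $\eta>0$ set*
$$B=\sum_{0\le i<j<n}\mathbf 1\{\Delta_{ij}>\eta\}\,\exp\Big(-\frac{u^2}{1+\rho_{ij}}\Big).$$
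*Then, for fixed $y_1<\dots<y_d$, the total variation distance between the laws of $(\tilde\tau_X(y_l))_{l\le d}$ and $(\tilde\tau_\xi(y_l))_{l\le d}$ is at most*
$$CL^2u^2(\eta+B),$$
*where $C$ depends only on $y_1,\dots,y_d$.*

*Proof.* Regard the heights $h_i$ as free variables, and write $\partial_i=\partial/\partial h_i$.

*One level.* Fix $y$. Put $z_i=e^{L(h_i-y)}$ and $Z_k=\sum_{i\le k}z_i$, with $Z_{-1}=0$. Given the heights, the smoothed passage time has the law
$$\pi(k)=e^{-Z_{k-1}}-e^{-Z_k}\quad(k<n),\qquad\pi(n)=e^{-Z_{n-1}} .$$
Differentiating,
$$\partial_j\pi(k)=\begin{cases}0,&k<j,\\ Lz_je^{-Z_j},&k=j,\\ -Lz_j\pi(k),&k>j.\end{cases}$$
Since $\sum_{k>j}\pi(k)=e^{-Z_j}$, we get $\|\partial_j\pi\|_1=2Lz_je^{-Z_j}$. For $i<j$, each entry of $\partial_j\pi$ depends on $h_i$ only through a factor $e^{-z_i}$. Hence $\partial_i\partial_j\pi=-Lz_i\,\partial_j\pi$.

Put $g_i=z_ie^{-Z_i/2}$. As $Z_i\le Z_j$ for $i<j$, we obtain
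$$\|\partial_j\pi\|_1\le2Lg_j,\qquad\|\partial_i\partial_j\pi\|_1\le2L^2g_ig_j\quad(i<j).$$
The weights $g_i$ satisfy two bounds:
$$\sum_ig_i\le\sum_i\int_{Z_{i-1}}^{Z_i}e^{-z/2}dz\le2,\qquad g_i\le\min(1,z_i)\le e^{s(h_i-y)}\quad(0\le s\le1).$$

*Several levels.* Given the heights, the $d$ smoothed times are independent. Their joint law $\Pi$ is therefore a product of $d$ laws of the above form. Let $G_i$ be the sum of the weights $g_i$ over the $d$ levels. By the product rule, for $i<j$ and $0\le s\le 1$,
$$\|\partial_i\partial_j\Pi\|_1\le4L^2G_iG_j,\qquad\sum_iG_i\le2d,\qquad G_i\le Ce^{sh_i}. \tag{9}$$

*Interpolation.* We may take $X$ and $\xi$ independent. For $A\subset\{0,\dots,n\}^d$, apply (2) to the function $f(x)=\Pi(A)$, evaluated at $h_i=u(x_i-u)$. This is a polynomial in the functions $e^{-z_i}$, so it is smooth with bounded derivatives. By (9),
$$|\mathbb Ef(X)-\mathbb Ef(\xi)|\le4L^2u^2\sup_{0\le t\le1}\sum_{i<j}\Delta_{ij}\,\mathbb E[G_iG_j],$$
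where the $G_i$ are evaluated at the heights of $\sqrt t\,X+\sqrt{1-t}\,\xi$.

The pairs with $\Delta_{ij}\le\eta$ contribute at most $\eta(2d)^2$ to the sum. For the other pairs, use $\Delta_{ij}\le2$ and the last bound in (9) with $s=1/(1+\rho_{ij})$. The interpolated vector has unit variances, and its $(i,j)$ covariance is at most $\rho_{ij}$. Hence
$$\mathbb E[G_iG_j]\le C\,\mathbb Ee^{s(h_i+h_j)}\le C\exp\big(s^2u^2(1+\rho_{ij})-2su^2\big)=C\exp\Big(-\frac{u^2}{1+\rho_{ij}}\Big).$$
These pairs contribute at most $CB$. The bound is uniform in $A$. ∎

## 5. The random walk

Write $R_{ij}=R(Y(i),Y(j))$. For $i<j$ we make the choices
$$\Delta_{ij}=\big|R_{ij}^p-q^{p(j-i)}\big|,\qquad\rho_{ij}=\max\big(R_{ij}^2,\,q^{2(j-i)}\big),\qquad\eta=\frac1{u^2L^3}.$$
Since $p\ge2$, the number $\rho_{ij}$ bounds both $|R_{ij}|^p$ and $q^{p(j-i)}$. Let $B_N$ be the resulting sum $B$ of Lemma 4. It is a function of the walk.

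**Lemma 5.** *Almost surely, $\displaystyle\max_{0\le i\le j<n}|R_{ij}-q^{j-i}|\to0$ and $NB_N\to0$.*

*Proof.* Fix $i<j$. Put $k=j-i$, $v=1-q^k$ and $D=|R_{ij}-q^k|$.

Each step of the walk flips a uniformly chosen coordinate. So for $l\ge i$ the variables $\omega_l=R_{i,l+1}-qR_{il}$ are martingale differences, with $|\omega_l|\le4/N$. Moreover,
$$R_{ij}-q^k=\sum_{l=i}^{j-1}q^{j-1-l}\omega_l,\qquad\sum_{l=i}^{j-1}q^{2(j-1-l)}\le\frac{1-q^k}{1-q}=\frac{Nv}2 .$$
Azuma's inequality gives
$$\mathbb P(D\ge x)\le2\exp\Big(-\frac{Nx^2}{16v}\Big). \tag{10}$$
Since $v\le1$ and $\log n=o(N)$, a union bound and the Borel–Cantelli lemma prove the first assertion.

For the second, drop the indices from $\Delta_{ij}$ and $\rho_{ij}$. The pair $(i,j)$ contributes
$$I=\mathbb E\big[e^{-u^2/(1+\rho)};\ \Delta>\eta\big]$$
to $\mathbb EB_N$. We prove one bound on $I$ for all lags $k$, and a better one for long lags.

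*For every $k$, we have $I\le Ce^{-u^2/2}e^{-c_0L}$.* We use $\frac1{1+\rho}\ge\frac12+\frac{1-\rho}4$ and distinguish two cases.

- Suppose $v\le L/u^2$. Since $\Delta\le pD$, (10) and (3) give
$$e^{u^2/2}I\le\mathbb P(D>\eta/p)\le2\exp\Big(-\frac{N}{16p^2u^2L^7}\Big)\le2e^{-c_0L}.$$
- Suppose $v>L/u^2$. Since $1-\rho\ge1-\max(|R_{ij}|,q^k)\ge v-D$, we get
$$e^{u^2/2}I\le e^{-u^2v/8}+\mathbb P(D>v/2)\le e^{-L/8}+2e^{-Nv/64}\le3e^{-c_0L}.$$

*For $k>N^2$, we have $I\le Ce^{-u^2}e^{-c_0L}$.* Here $q^k\le e^{-2N}$, so $\rho\le2D^2+2e^{-4N}$. Integrating (10) gives $\mathbb Ee^{ND^2/32}\le3$, and hence $\mathbb Ee^{N\rho/64}\le4$. Now use $\Delta\le2\rho$ and $\frac1{1+\rho}\ge1-\rho$:
$$e^{u^2}I\le\mathbb E\big[e^{u^2\rho};\ \rho>\eta/2\big]\le4e^{-(N/64-u^2)\eta/2}\le4e^{-c_0L}.$$
The last step holds because $u^2=o(N)$ and $N\eta\ge\beta^2L^5$.

There are at most $nN^2$ pairs with $k\le N^2$, and at most $n^2$ other pairs. Since $n\le Ne^{u^2/2}$,
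$$\mathbb EB_N\le CN^3e^{-c_0(\log N)^2}.$$
Thus $\sum_NN\,\mathbb EB_N<\infty$, and $NB_N\to0$ almost surely. ∎

## 6. Proof of the theorem

Fix a realization of the walks for which the conclusions of Lemma 5 hold, and work under $\mathbb P(\,\cdot\mid\mathcal Y)$. Then $X_i=H_N(Y(i))$, $0\le i<n$, is a centered Gaussian vector with covariances $R_{ij}^p$.

By Lemmas 3 and 2, the family $\tilde\tau_\xi$ is good. By Lemmas 4 and 5, at any fixed finite set of levels, the laws of $\tilde\tau_X$ and $\tilde\tau_\xi$ differ in total variation by at most
$$CL^2u^2(\eta+B_N)\le C\big(L^{-1}+NB_N\big)\to0 .$$
So $\tilde\tau_X$ is good. By Lemma 2 again, **$\tau_X$ and $\kappa_X$ are good**. It remains to translate this into the two statements, using the identity
$$e^{\beta\sqrt NX_i}=t(N)\,e^{bh_i}.$$

**Proof of (i).** Since $\alpha b=\beta^2$, for $1\le k\le n$ we have
$$\Big(\frac{m_N(k)}{t(N)}\Big)^\alpha\le e^{\beta^2y}\iff\tau_X(y)\ge k,\qquad\Big(\frac{S_N(k)}{t(N)}\Big)^\alpha\le e^{\beta^2y}\iff\kappa_X(y)\ge k .$$
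Take any times $t_1,\dots,t_d>0$ and any levels $y_1,\dots,y_d$. For either rescaled process, consider the probability that it is at most $e^{\beta^2y_l}$ at time $t_l$ for every $l$. The variables $T(y)$ have no atoms and $r=o(n)$, so by (G1) this probability tends to
$$\mathbb P\big(T(y_l)>t_l\text{ for all }l\big)=\mathbb P\big(M(t_l)\le y_l\text{ for all }l\big)=\mathbb P\big(\mathcal E(Kt_l)\le e^{\beta^2y_l}\text{ for all }l\big).$$
At time $0$ all the processes vanish. Thus the finite-dimensional distributions converge. The paths are nondecreasing, so weak convergence in $M_1$ follows (Section 1.4).

**Proof of (ii).** Let $y=\beta^{-2}\log(1+\theta)$, so that $(1+\theta)^{1/\alpha}=e^{by}$. By (G1), whp $\kappa_X(0)\le\kappa_X(y)<n$. On this event,
$$\sigma_N(t(N))=Y(\kappa_X(0)),\qquad\sigma_N\big((1+\theta)^{1/\alpha}t(N)\big)=Y(\kappa_X(y)).$$
Put $J=\kappa_X(y)-\kappa_X(0)$. By the uniform estimate in Lemma 5, the overlap of these two configurations is $q^J+o(1)$.

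By (G2), $\mathbb P(J\le\delta N\mid\mathcal Y)\to e^{-y}$ for every $\delta>0$, small or large. Since $q^N\to e^{-2}$, the overlap converges in law to a variable that equals $1$ with probability $e^{-y}$ and $0$ otherwise. The event in (ii) says that the overlap is at least $1-\epsilon$, and $1-\epsilon\in(0,1)$. Its conditional probability therefore tends to $e^{-y}=(1+\theta)^{-1/\beta^2}$. ∎

## References

[1] G. Ben Arous and O. Gün, *Universality and extremal aging for dynamics of spin glasses on subexponential time scales*, Comm. Pure Appl. Math. 65 (2012), 77–127. arXiv:1010.5190.

[2] G. Ben Arous, A. Bovier and J. Černý, *Universality of the REM for dynamics of mean-field spin glasses*, Comm. Math. Phys. 282 (2008), 663–695. arXiv:0706.2135.

[3] A. Bovier, V. Gayrard and A. Švejda, *Convergence to extremal processes in random environments and extremal ageing in SK models*, Probab. Theory Related Fields 157 (2013), 251–283. arXiv:1201.2059.

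[4] O. Gün, *Extremal aging for trap models*, arXiv:1312.1137 (2013).

[5] D. A. Darling and A. J. F. Siegert, *The first passage problem for a continuous Markov process*, Ann. Math. Statist. 24 (1953), 624–639.

[6] D. A. Darling and P. Erdős, *A limit theorem for the maximum of normalized sums of independent random variables*, Duke Math. J. 23 (1956), 143–155.

[7] D. A. Darling, *The influence of the maximum term in the addition of independent random variables*, Trans. Amer. Math. Soc. 73 (1952), 95–107.

[8] S. Chatterjee, *An error bound in the Sudakov–Fernique inequality*, arXiv:math/0510424 (2005).

[9] V. Chernozhukov, D. Chetverikov and K. Kato, *Comparison and anti-concentration bounds for maxima of Gaussian random vectors*, Probab. Theory Related Fields 162 (2015), 47–70. arXiv:1301.4807.

[10] S. M. Berman, *Limit theorems for the maximum term in stationary sequences*, Ann. Math. Statist. 35 (1964), 502–516.

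[11] M. Talagrand, *Mean Field Models for Spin Glasses, Volume I*, Springer, 2011.

[12] K. Azuma, *Weighted sums of certain dependent random variables*, Tôhoku Math. J. 19 (1967), 357–367.

[13] W. Whitt, *Stochastic-Process Limits*, Springer, 2002.
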